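# Solving moment problems by repeated bisection

Claude

*Autonomous unpublished manuscript*

### Introduction

The first part of this note gives a short proof of the theorem of Putinar and Vasilescu on moment problems with support in an arbitrary basic closed semi-algebraic set [14, Ths. 2.5 and 2.7]. The second part derives from the same lemma their decomposition of positive polynomials [14, Th. 4.2].

Let $p_1,\ldots,p_m$ be real polynomials on $\mathbf R^n$, and put
$$\theta=(1+\|t\|^2+p_1^2+\cdots+p_m^2)^{-1}.$$
The key result of [14] concerns a functional on $\mathbf C[t,\theta]$ which is nonnegative on all elements $|r|^2$ and $p_k|r|^2$. It asserts that such a functional is integration against a unique measure $\mu$, that $\mu$ is carried by $\{p_1\ge0,\ldots,p_m\ge 0\}$, and that the algebra is dense in $L^2(\mu)$.

The original proof uses Nelson's commutativity criterion and the joint spectral measure of unbounded selfadjoint operators. One can work instead with the bounded multipliers $\theta$ and $t_j\theta$, in the spirit of [14, §3], but the spectral theorem for commuting tuples is then still needed. Marshall's localization method [11], [12] (see also [9]) avoids operators. It applies Jacobi's representation theorem [10] to a ring of bounded fractions, and then obtains the measure by extending the functional and invoking the Riesz representation theorem. Further results on rational moment problems are in [5] and, by way of the fibre theorem, in [16]. Each of these approaches rests on a substantial representation theorem for the compact case.

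The proof below uses no representation theorem. An explicit formula writes a positive functional as the average of two others. Repeating this, we attach a functional to each dyadic subinterval of $[0,1)$. Their values on a fixed element are the partial sums of an orthogonal series. The series converges, so its terms tend to zero, and this says that the limit is multiplicative. The limit is therefore evaluation at a measurable map $X:[0,1)\to\mathbf R^n$, and $\mu$ is the distribution of $X$. Existence and the support condition thus need only the completeness of $L^2[0,1)$. There is no compactness argument, no extension of functionals, and no Positivstellensatz. Uniqueness and density follow from the Stone–Weierstrass theorem in the usual way (cf. [9, §4]).

The ingredients have precedents. Splitting a functional by means of $g$ and $1-g$ is the classical way to show that extreme functionals are multiplicative; see [2], [3]. For probability measures, our bisection is a linear-tilt step in the stochastic localization of Eldan [8] and Chen and Eldan [4]. Functionals not known to come from measures are reweighted by sums of squares in [1], and martingales replace compactness in Edgar's Choquet theorem [7]. The theorems below are known, as is the freedom in the choice of denominator (cf. [11]). The contribution is the construction of the measure in Lemma 2.1 and Theorem 2.2, for which we know no earlier reference.

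## 1. Preliminaries

Let $\mathcal A$ be a commutative real algebra with unit, and let $\Sigma$ be the set of finite sums of squares in $\mathcal A$. It contains the nonnegative constants and is closed under sums and products. Given $p_1,\ldots,p_m\in\mathcal A$, where $m=0$ is allowed, put
$$\mathcal C=\Sigma+p_1\Sigma+\cdots+p_m\Sigma .$$
Then $\Sigma\,\mathcal C\subset\mathcal C$. A *state* is a linear map $L:\mathcal A\to\mathbf R$ with $L(1)=1$ and $L\geq0$ on $\mathcal C$. Applying a state to $(a-L(a))^2$ gives
$$L(a)^2\le L(a^2),\qquad a\in\mathcal A. \tag{1.1}$$

Now let $\mathcal R$ be a unital algebra of complex functions on $\mathbf R^n$, stable under conjugation. A linear map $\Lambda:\mathcal R\to\mathbf C$ is *positive semi-definite* if $\Lambda(|r|^2)\ge0$ for all $r$. It is then real on real functions, because $4r=(1+r)^2-(1-r)^2$. A *representing measure* for $\Lambda$ is a positive Borel measure $\mu$ on $\mathbf R^n$ such that $\mathcal R\subset L^2(\mu)$ and $\Lambda(r)=\int r\,d\mu$ for all $r\in \mathcal R$. These terms are applied to a multi-sequence $\gamma$ through the functional $L_\gamma(t^\alpha)=\gamma_\alpha$ on polynomials.

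In Section 2 we fix real polynomials $p_1,\ldots,p_m$ and a sum of squares $\sigma$ of real polynomials, possibly zero, and we write
$$\Delta=1+\|t\|^2+\sigma,\qquad \theta=\Delta^{-1},\qquad K=\{t\in\mathbf R^n;\ p_k(t)\ge0,\ 1\le k\le m\}.$$
The algebra $\mathcal R_\theta=\mathbf C[t,\theta]$ consists of the functions $q\theta^b$, with $q$ a polynomial and $b\in\mathbf Z_+$. The choice $\sigma=\sum p_k^2$ gives the setting of [14, Ths. 2.5 and 2.7].

The main theorem is Theorem 2.2, and Theorem 2.3 restates it for sequences. Positive polynomials are treated in Section 3.

## 2. Representing measures

Equalities and inequalities between elements of the real space $L^2[0,1)$ are understood almost everywhere.

LEMMA 2.1. *Let $L$ be a state on $\mathcal A$, and let $g_0,\ldots,g_n\in\mathcal A$ satisfy $g_j\in\Sigma$ and $1-g_j\in\Sigma$. Then there is a linear map $a\mapsto\hat a$ from $\mathcal A$ to $L^2[0,1)$ such that, for all $a,j,k$,*
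$$\hat 1=1,\qquad \int_0^1\hat a=L(a),\qquad \hat p_k\ge0,\qquad \widehat{g_ja}=\hat g_j\,\hat a .$$

*Proof.* For a state $M$ and $g\in\{g_0,\ldots,g_n\}$, define
$$M^\pm(a)=M(a)\pm\big(M(ga)-M(g)M(a)\big). \tag{2.1}$$
These are states. Indeed, $M^\pm(1)=1$ and $M^\pm(a)=M(w_\pm a)$, where $w_+=g+M(1-g)$ and $w_-=(1-g)+M(g)$ both lie in $\Sigma$.

Attach $L$ to the interval $[0,1)$. Whenever a dyadic interval of length $2^{-i}$ carries a state $M$, attach $M^+$ to its left half and $M^-$ to its right half, using $g=g_j$ with $j\equiv i \pmod{n+1}$. Let $L_i(a)$ be the step function whose value on each dyadic interval of length $2^{-i}$ is the value at $a$ of the attached state. By (2.1),
$$d_i(a):=L_{i+1}(a)-L_i(a)=\pm\big(L_i(g_ja)-L_i(g_j)L_i(a)\big), \tag{2.2}$$
with opposite signs on the two halves of each such interval.

Thus $d_i(a)$ has mean zero on each of these intervals, while $1,d_0(a),\ldots,d_{i-1}(a)$ are constant on them. Hence $\int L_i(a)=L(a)$ for all $a$, and the functions $1,d_0(a),d_1(a),\ldots$ are mutually orthogonal. By (1.1),
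$$L(a)^2+\sum_{h<i}\|d_h(a)\|_2^2=\int_0^1 L_i(a)^2\le\int_0^1L_i(a^2)=L(a^2). \tag{2.3}$$
Therefore $L_i(a)$ converges in $L^2$ to a limit $\hat a$, and $\|d_i(a)\|_2\to0$.

Linearity and the first three properties hold for every $L_i$ and pass to the limit. For the last one, let $i\to\infty$ in (2.2) with $i\equiv j \pmod{n+1}$. The expression in parentheses tends in $L^1$ to $\widehat{g_ja}-\hat g_j\hat a$, and its $L^1$-norm is at most $\|d_i(a)\|_2$. So this limit is zero. $\square$

We can now prove the main theorem.

THEOREM 2.2. *Let $\Lambda$ be a positive semi-definite map on $\mathcal R_\theta$ with $\Lambda(1)>0$. Suppose that $\Lambda(p_k|r|^2)\ge0$ for all $r\in\mathcal R_\theta$ and $1\le k\le m$. Then $\Lambda$ has exactly one representing measure $\mu$ on $\mathbf R^n$. The support of $\mu$ lies in $K$, and $\mathcal R_\theta$ is dense in $L^2(\mu)$.*

*Proof.* *Step* 1. We construct $\mu$. After scaling, $\Lambda(1)=1$, so $\Lambda$ restricts to a state on $\mathcal A=\mathbf R[t,\theta]$. The elements
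$$\theta=\theta^2\Delta,\qquad 1-\theta=\theta(\|t\|^2+\sigma),\qquad \tfrac12\pm t_j\theta=\tfrac12\theta\Big((1\pm t_j)^2+\sum_{i\ne j}t_i^2+\sigma\Big)$$
lie in $\Sigma$. Lemma 2.1 therefore applies with $g_0=\theta$ and $g_j=\frac12+t_j\theta$ for $1\le j\le n$. It gives
$$\widehat{\theta r}=\hat\theta\,\hat r,\qquad \widehat{t_j\theta r}=\widehat{t_j\theta}\;\hat r,\qquad r\in\mathcal A .$$
Taking $r=\Delta$ in the first identity, we get $\hat\theta\hat\Delta=1$, so $\hat\theta\neq0$ almost everywhere.

Put $X=(X_1,\ldots,X_n)$, where $X_j=\hat t_j$. Then
$$\hat\theta\;\widehat{t_jr}=\widehat{t_j\theta r}=\widehat{t_j\theta}\;\hat r=\hat\theta\,X_j\,\hat r .$$
Cancelling $\hat\theta$ and iterating, we find $\widehat{qr}=q(X)\hat r$ for every real polynomial $q$. If $r=q\theta^b$, it follows that $q(X)=\widehat{\Delta^br}=\Delta(X)^b\,\hat r$. Thus
$$\hat r=r(X),\qquad r\in\mathcal A .$$

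Let $\mu$ be the image under $X$ of Lebesgue measure on $[0,1)$. Every $r\in\mathcal A$ lies in $L^2(\mu)$, and $\int r\,d\mu=\int_0^1\hat r=\Lambda(r)$. This extends to $\mathcal R_\theta$ by linearity. Since $p_k(X)=\hat p_k\ge0$, the measure $\mu$ is carried by the closed set $K$.

*Step* 2. We prove uniqueness and density. The algebra $\mathcal R_\theta\cap C_0(\mathbf R^n)$ is stable under conjugation. It contains $\theta$, which has no zeros, and the functions $t_j\theta$, which together with $\theta$ separate points. By the Stone–Weierstrass theorem it is uniformly dense in $C_0(\mathbf R^n)$. Any two representing measures are finite and agree on this algebra, hence on $C_0(\mathbf R^n)$, so they coincide. Finally, $C_0(\mathbf R^n)$ is dense in $L^2(\mu)$, and therefore so is $\mathcal R_\theta$. $\square$

To pass to sequences, write $\Delta=\sum_\xi c_\xi t^\xi$ and $p_k=\sum_\xi a_{k\xi}t^\xi$.

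THEOREM 2.3. *Let $\gamma=(\gamma_\alpha)_{\alpha\in\mathbf Z^n_+}$ be a real sequence with $\gamma_0>0$. The formula*
$$\delta_{(\alpha,\beta)}=\int t^\alpha\theta(t)^\beta\,d\mu(t),\qquad (\alpha,\beta)\in\mathbf Z_+^n\times\mathbf Z_+, \tag{2.4}$$
*defines a bijection from the representing measures of $\gamma$ supported in $K$ onto the positive semi-definite $(n+1)$-sequences $\delta$ such that:*

(1) $\delta_{(\alpha,0)}=\gamma_\alpha$ *for all $\alpha$;*

(2) $\delta_{(\alpha,\beta)}=\sum_\xi c_\xi\,\delta_{(\alpha+\xi,\beta+1)}$ *for all $\alpha,\beta$;*

(3) *the sequence $\big(\sum_\xi a_{k\xi}\,\delta_{(\alpha+\xi,\beta)}\big)_{(\alpha,\beta)}$ is positive semi-definite for each $k$.*

*In particular, such a measure exists if and only if such a $\delta$ exists, and the measure is unique if and only if $\delta$ is.*

*Proof.* Given $\mu$, the integrals (2.4) converge because $0<\theta\le1$. They form a positive semi-definite sequence satisfying (1). Condition (2) follows from $\Delta\theta=1$, and (3) from $p_k\ge0$ on $K$.

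Conversely, given $\delta$, regard $L_\delta$ as a functional on $\mathbf C[t,s]$, and set
$$\Lambda(q\theta^\beta)=L_\delta(qs^\beta),\qquad q\in\mathbf C[t].$$
By (2), the right side is unchanged when $(q,\beta)$ is replaced by $(q\Delta,\beta+1)$. Of two expressions for the same element of $\mathcal R_\theta$, one is obtained from the other by such replacements. So $\Lambda$ is well defined, and taking common denominators shows that it is linear.

Consequently $\Lambda(F(t,\theta))=L_\delta(F)$ for all $F\in\mathbf C[t,s]$, and $\Lambda$ satisfies the hypotheses of Theorem 2.2. Hence exactly one measure satisfies (2.4). It is supported in $K$, and it represents $\gamma$ by (1). $\square$

With $\sigma=0$, the case $m=0$ is the solution of the Hamburger problem in [14, Th. 2.8]. The case $(p_1,\ldots,p_m)=(t_1,\ldots,t_n)$ is the solution of the Stieltjes problem in [14, Th. 2.9].

## 3. Decomposition of positive polynomials

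Here we follow the standard duality argument of [13], with Lemma 2.1 in place of the spectral theorem. We need the following form of the Hahn–Banach theorem [6, Th. V.1.12]. If a convex subset $C$ of a real vector space has an internal (that is, algebraically interior) point, and if $v\notin C$, then some nonzero linear functional $L$ satisfies $L(v)\le L(c)$ for all $c\in C$.

In this section $\theta=(1+\|t\|^2)^{-1}$. The homogenization of a polynomial $p$ of degree $e$ is $P(x_0,\ldots,x_n)=x_0^e\,p(x_1/x_0,\ldots,x_n/x_0)$.

THEOREM 3.1. *Let $p,p_1,\ldots,p_m$ be real polynomials on $\mathbf R^n$ of even degrees $2d,2d_1,\ldots,2d_m$, with homogenizations $P,P_1,\ldots,P_m$. Suppose that $P(x)>0$ whenever $x\ne0$ and $P_k(x)\ge0$ for all $k$. Then there are an integer $b\ge0$ and finitely many real polynomials $q_\ell,q_{k\ell}$ such that*
$$p=\theta^{2b}\Big(\sum_\ell q_\ell^2+\sum_{k=1}^m\sum_\ell p_k\,q_{k\ell}^2\Big). \tag{3.1}$$

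*Proof.* *Step* 1. Let $\mathcal A$ be the algebra of real polynomial functions on the unit sphere of $\mathbf R^{n+1}$, and let $\mathcal C=\Sigma+\sum_k P_k\Sigma$. We show that $P\in\mathcal C$.

In $\mathcal A$ we have the identities
$$2(1\pm x_j)=(1\pm x_j)^2+\sum_{i\ne j}x_i^2,\qquad 2(1\pm fg)=(1+f)(1\pm g)+(1-f)(1\mp g).$$
By induction they give $1\pm x^\alpha\in\Sigma$ for all $\alpha$. So for each $a\in\mathcal A$ there is a constant $c>0$ with $c\pm a\in\Sigma$, and $1$ is an internal point of the convex cone $\mathcal C$.

Suppose that $P\notin\mathcal C$. Separation yields a functional $L\neq0$ with $L\ge0$ on $\mathcal C$ and $L(P)\le0$. The bound $|L(a)|\le cL(1)$ forces $L(1)>0$, so we may assume that $L$ is a state.

Apply Lemma 2.1 with $g_j=(1+x_j)/2$, and put $X=(\hat x_0,\ldots,\hat x_n)$. Then $\widehat{x_ja}=\hat x_j\hat a$, so $\hat F=F(X)$ for every polynomial $F$. In particular $\|X\|^2=\hat1=1$ and $P_k(X)\ge0$. Hence $P(X)>0$ almost everywhere, and $L(P)=\int_0^1P(X)>0$. This is a contradiction.

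*Step* 2. The point $u=\theta^{1/2}(1,t)$ lies on the sphere, and we have $P(\pm u)=\theta^dp$ and $P_k(\pm u)=\theta^{d_k}p_k$. Splitting a real polynomial $F$ into its even and odd parts gives $F(\pm u)=f\pm\theta^{1/2}g$ with $f,g\in\mathbf R[t,\theta]$. Thus
$$\tfrac12\big(F(u)^2+F(-u)^2\big)=f^2+\theta g^2 .$$

Evaluate the representation of Step 1 at $u$ and at $-u$, average, and divide by $\theta^d$. Since $\theta$ and $\theta^{-1}$ are sums of squares in $\mathbf R[t,\theta]$, we obtain $p=s_0+\sum_kp_ks_k$, where each $s_k$ is a sum of squares in that algebra. Writing all the squared elements in the form $q\theta^b$, with a common $b$, gives (3.1). $\square$

The case $m=0$ is Reznick's theorem on uniform denominators [15], in the form given in [14, Cor. 4.3].

*Final remarks.* 1. The construction is explicit. Normalize $\Lambda(1)=1$. The step function $(L_i(t_1),\ldots,L_i(t_n))$ is computed by (2.1) from finitely many values of $\Lambda$, using only additions, subtractions and multiplications. It converges to $X$ in $L^2$. So $\mu$ is the weak limit of explicit measures, each an average of $2^i$ point masses.

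2. Unbounded supports cause no extra work, because (2.3) holds for every element $a$, bounded or not. The single identity $\hat\theta\hat\Delta=1$ then excludes mass at infinity. On an algebra of bounded fractions, where $\Delta$ is not available, such mass can occur; compare [14, Th. 3.2].
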